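\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Toeplitz operator approach to the\\ time-dependent generalized sine kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kozlowski's two theorems on the Fredholm determinant of the
time-dependent generalized sine kernel: the large-$x$ asymptotics, constant included, and the
Natte series. Both follow from one exact identity. It writes the determinant as its leading
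asymptotics times $\det(I+RK)$, where $R$ does not depend on $x$ and $K$ is an explicit operator
of small trace norm. The proof uses no matrix Riemann--Hilbert problem and no differential identity.
\end{abstract}

\section{Introduction}

Correlation functions of free fermions are often Fredholm determinants of integrable operators.
Their behavior at large separation is usually found by passing to a matrix Riemann--Hilbert problem
\cite{IIKS} and applying non-linear steepest descent \cite{DZ}. For dynamical correlations at zero
temperature, the relevant operator acts on $L^2([-q,q])$ with the kernel
\begin{equation}\label{V}
V(\la,\mu)=\frac{4\sin\pi\nu(\la)\,\sin\pi\nu(\mu)}{2\pi i(\la-\mu)}
\big\{E(\la)e(\mu)-E(\mu)e(\la)\big\},
\end{equation}
where
\begin{equation}\label{E}
e=\ee^{-(ixu+g)/2},\qquad f=e^{-2},\qquad
E(\la)=ie(\la)\Big\{\mathrm{p.v.}\!\int_{\mathscr C_E}\frac{f(s)}{s-\la}\frac{\dd s}{2\pi}
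+\frac{f(\la)}2\cot\pi\nu(\la)\Big\}.
\end{equation}
The case of constant $\nu$ and quadratic $u$ was studied in \cite{CZ}, and the kernel without a
saddle point in \cite{KKMST}. Kozlowski \cite{K} treated the general case. He found the leading
asymptotics of $\det(I+V)$ as $x\to+\infty$, and a convergent expansion, the Natte series, which
displays the structure of all the corrections.

The proof in \cite{K} transforms a $2\times2$ Riemann--Hilbert problem four times, using three local
parametrices in each of two regimes. It then integrates an identity for $\partial_x\log\det(I+V)$.
The constant of integration requires two more differential identities and the asymptotic theorem of
\cite{KKMST}. The Natte series comes from multiplying two Neumann series on nested contours,
integrating in $x$ and exponentiating. We know of no other complete proof. Recent rigorous work on
related kernels also uses Riemann--Hilbert analysis \cite{GKM,LZWQ,MXZ}. Form factor resummations
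\cite{KKMST2,CG,Gam} explain such asymptotics in terms of particles and holes, but do not bound the errors.

In this article both results are deduced from the identity
\begin{equation}\label{main}
\det(I+V)=D_0\,\det(I+RK),\qquad x>0 .
\end{equation}
Here $D_0$ is the leading term of the asymptotics. The operator $K$ is a weighted Cauchy kernel from
which its limits at the two endpoints have been subtracted, and $R$ is the resolvent of these limits.
The Fredholm expansion of $\det(I+RK)$ is a Natte series, and the first corrections come from a
$5\times5$ determinant. The two regimes are treated together, and the saddle point only requires
Gaussian integrals.

Several ideas are borrowed. The closest method is that of Basor and Widom \cite{BW2}. They evaluate
Wiener--Hopf determinants with a Fisher--Hartwig singularity by regularizing the symbol, applying the
Borodin--Okounkov identity \cite{GC,BO}, and comparing with an explicit Toeplitz determinant. We follow
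this strategy. The Borodin--Okounkov identity does not cover \eqref{V}, because of the Cauchy integral in
\eqref{E}. Its substitute is Lemma \ref{key}, which is proved by the Toeplitz algebra of \cite{W,BW1}.
The contour $\Sigma$ and the function $\alpha$ below are taken from \cite{K}. Our endpoint operator is the
$L$-operator of the Whittaker kernel of Borodin and Olshanski \cite{B,O}, and we invert it using the
classical diagonalization of the Hilbert transform on an interval \cite{KP}. Factorizations
in the spirit of \eqref{main} are known for static kernels at finite temperature \cite{GZ} and for Painlev\'e
tau functions \cite{LNR}.

Section \ref{S2} states the results. Section \ref{S3} contains the algebraic identity and section
\ref{S4} the study of the endpoint operator. Formula \eqref{main} is proved in section \ref{S5}, and the two
theorems are read off from it in sections \ref{S6} and \ref{S7}. The appendix states the classical
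formulae that we quote.

\section{Assumptions and main results}\label{S2}

\subsection{The assumptions}

\begin{itemize}
\item The functions $u,g,\nu$ are holomorphic on an open neighborhood $U$ of $\R$, and $g$ is bounded.
\item The function $u$ is real on $\R$. It has one critical point $\la_0$, which is real, and
$u''(\la_0)<0$. Either $\la_0>q$ (space-like regime, $\eta=1$) or $|\la_0|<q$ (time-like regime, $\eta=-1$).
\item The curve $\mathscr C_E\subset U$ consists of a real segment, with $\pm q$ and $\la_0$ in its interior, and
two tails. The left tail lies in the upper half-plane and the right tail in the lower one. Along the tails
$\Im u>0$ and $\ee^{iu}$ decays exponentially.
\item One has $\rho:=\max_\pm|\Re\nu(\pm q)|<1/2$.
\end{itemize}
This is the setting of \cite{K}, with its decay hypothesis written in the form in which it is used there
(section 4.3). The further hypothesis of \cite{K} that $\sin\pi\nu$ has no zeros near $[-q,q]$ will not be
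needed. The kernel makes sense without it, since $E\sin\pi\nu$ is holomorphic.

\subsection{The main results}

Powers are principal unless stated otherwise. Put $v_\pm=\pm q$, $v_0=\la_0$, and
\[
\beta_\pm=\pm\nu(\pm q),\qquad z_\pm=\mp ixu'(\pm q),\qquad
\log\kappa(\la)=-\int_{-q}^q\frac{\nu(\la)-\nu(\mu)}{\la-\mu}\,\dd\mu .
\]
The leading term is $D_0=B_x[\nu]\exp\int_{-q}^q(ixu'+g')\nu\,\dd\la$, where
\begin{align}
B_x[\nu]&=\ee^{C_1[\nu]}\prod_\pm(2\pi)^{-\beta_\pm}\,G^2(1+\beta_\pm)\,(2qz_\pm)^{-\beta_\pm^2},\label{B}\\
C_1[\nu]&=\frac12\int_{-q}^q\!\int_{-q}^q\frac{\nu'(\la)\nu(\mu)-\nu'(\mu)\nu(\la)}{\la-\mu}\,\dd\la\,\dd\mu
-\sum_\pm\beta_\pm\log\kappa(v_\pm),\label{C1}
\end{align}
and $G$ is the Barnes function. The first contribution of the saddle point involves
\begin{align*}
b_1&=-\frac1{\sqrt{2\pi|u''(\la_0)|}}\sum_\pm\frac{\beta_\pm}{u'(v_\pm)(\la_0-v_\pm)^2}
\Big(\frac{\mathcal S_\pm}{\mathcal S_0}\Big)^{\eta},\\
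\mathcal S_\pm&=\frac{\kappa^2(v_\pm)}{f(v_\pm)}\big(\ee^{-2\pi i\nu(v_\pm)}-1\big)
\big[2qxu'(v_\pm)+i0\big]^{2\beta_\pm}\frac{\Gamma(1-\beta_\pm)}{\Gamma(1+\beta_\pm)},\\
\mathcal S_0&=\ee^{i\pi/4}\,\frac{\kappa^2(\la_0)}{f(\la_0)}\big(\ee^{-2\pi i\nu(\la_0)}-1\big)^{1-\eta}
\Big(\frac{\la_0+q}{\la_0-q-i0}\Big)^{2\nu(\la_0)} .
\end{align*}
These are the functionals of \cite{K}. The phase $\ee^{i\pi(\nu^2(q)-\nu^2(-q))/2}$ written there is contained in
the powers of $z_\pm$. If $\sin\pi\nu$ vanishes at an endpoint, $b_1$ is defined by continuity.

\begin{theorem}[{\cite[Theorem 2.1]{K}}]\label{T1}
As $x\to+\infty$,
\[
\frac{\det(I+V)}{D_0}=1+\frac{b_1}{x^{3/2}}
+\frac{f(q)}{f(-q)}\frac{B_x[\nu+1]}{B_x[\nu]}
+\frac{f(-q)}{f(q)}\frac{B_x[\nu-1]}{B_x[\nu]}+O\Big(\frac{\log x}x\Big).
\]
\end{theorem}

For the second theorem put $\xi_\pm=\ee^{ixu(\pm q)}x^{-2\beta_\pm}$ and $\xi_0=\ee^{ixu(\la_0)}x^{\eta/2}$.

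\begin{theorem}[{\cite[Theorem 2.2]{K}}]\label{T2}
There are functionals $\mathcal H_n$ of $\nu,\ee^g,u$ such that, for every $x>0$,
\[
\det(I+V)=D_0\Big\{1+\sum_{n\ge1}\mathcal H_n\Big\},\qquad |\mathcal H_n|\le\frac{\mathfrak m(x)^n}{n!},
\]
where $\mathfrak m(x)=O\big(x^{-\frac34(1-2\rho)}\big)$ as $x\to+\infty$ and does not depend on $n$. Moreover
\begin{equation}\label{Hn}
\mathcal H_n=O(x^{-\infty})+\sum_{\substack{b\ge0,\ m\in\mathbb Z\\ b+|m|\le n/2}}\ \sum_{p=0}^b
\Big(\frac{\xi_+}{\xi_-}\Big)^{m}\Big(\frac{\xi_0^b}{\xi_+^p\,\xi_-^{b-p}}\Big)^{\eta}\,\mathcal H_n^{(m,b,p)} .
\end{equation}
Each $\mathcal H_n^{(m,b,p)}$ has an asymptotic expansion $\sum_{r\ge0}x^{-n-r}P_r(\log x)$, where $P_r$ is a
polynomial of degree at most $n+r-2(|m|+b)$.
\end{theorem}

\subsection{Notations}

\begin{itemize}
\item The $+$ side of an oriented curve $J$ is its left side. The jump of $\varphi$ across $J$ is
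$\Delta\varphi=\varphi_+-\varphi_-$. We write $\mathcal C_J\varphi(\la)=\int_J\frac{\varphi(s)}{s-\la}\frac{\dd s}{2\pi i}$,
so that $\Delta\,\mathcal C_J\varphi=\varphi$.
\item $\det_J(I+k(\la,\mu))$ is the Fredholm determinant of the kernel $k$ for the measure $\dd\mu$ on $J$.
\item A function also denotes the operator of multiplication by it. The trace norm is $\|\cdot\|_1$, and
$\langle\varphi,\psi\rangle=\int\varphi\psi\,\dd t$ is bilinear.
\item $\mathbb S$ is the strip $|\Re\beta|<1/2$.
\end{itemize}

\subsection{Some remarks}

In \cite{K} each term of Theorem \ref{T1} carries a factor $1+O(\log x/x)$; that statement follows from
the one above. In Theorem \ref{T2}, the terms with $b=0$ are those called $\mathcal H^{(m)}_n$ in \cite{K}.
The version of \cite{K} is slightly weaker: convergence is shown for large $x$, there is no $1/n!$, and the
exponent is $\frac34\min(\frac12,1-2\rho-\tilde w)$ with $\tilde w\ge0$.

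Theorem \ref{T2} does not determine the $\mathcal H_n$ uniquely. Ours are the Fredholm coefficients
$\tr\Lambda^n(RK)$, and we do not claim that they agree term by term with the multiple integrals of \cite{K}.

\section{A transformation of the determinant}\label{S3}

\subsection{Cauchy operators}

Let $J'$ and $J$ be oriented curves, called the particle curve and the hole curve, with $J$ bounded. Let
$\omega$ be an integrable weight on $J'\cup J$. Parametrize the curves by a real variable $t$ and write the
oriented measure as $\omega(\la)\dd\la=a(t)^2\dd t$. The Cauchy operator $L[\omega]$ on $L^2(\dd t)$ has the kernel
\begin{equation}\label{L}
\frac{a(t)\,a(t')}{\la(t)-\la(t')}
\end{equation}
when one point is on $J'$ and the other on $J$, and the kernel $0$ otherwise.

Suppose that the two curves are at positive distance. Then
$\frac1{\la-\mu}=\oint\frac{\dd\zeta}{2\pi i(\la-\zeta)(\zeta-\mu)}$ along a cycle separating them. So $L[\omega]$ is an integral
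of operators of finite rank, and
\begin{equation}\label{far}
\|L[\omega]\|_1\le C\,\|a\|_{L^2(J')}\|a\|_{L^2(J)} .
\end{equation}
Taking a Schur complement gives
\begin{equation}\label{schur}
\det(I+L[\omega])={\det}_J\Big(I+\omega(\mu)\int_{J'}\frac{\omega(s)\,\dd s}{(s-\la)(s-\mu)}\Big).
\end{equation}

\subsection{An identity for Toeplitz operators}

Let $\gamma$ be a smooth counterclockwise Jordan curve, and let $J$ be an arc inside it. Let $P$ be the Cauchy
projection of $L^2(\gamma)$ onto the functions holomorphic inside $\gamma$. Then $Q=I-P$ projects onto the functions
holomorphic outside $\gamma$ and vanishing at infinity. For symbols holomorphic near $\gamma$ define, on the range of $P$,
\[
T(\varphi)=P\varphi P,\qquad Z(\varphi_1,\varphi_2)=\det(I-P\varphi_1Q\varphi_2P).
\]

\begin{lemma}\label{collapse}
Suppose that $\varphi_2$ is holomorphic inside $\gamma$ except for a bounded jump across $J$, and grows at most
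logarithmically at the ends of $J$. Put $F=P\varphi_1$. Then
\begin{equation}\label{ZJ}
Z(\varphi_1,\varphi_2)={\det}_J\Big(I+\frac{F(\la)-F(\mu)}{2\pi i(\la-\mu)}\,\Delta\varphi_2(\mu)\Big),\qquad
\tr P\varphi_1Q\varphi_2P=-\int_JF'\,\Delta\varphi_2\,\frac{\dd\mu}{2\pi i}.
\end{equation}
If moreover $F=\mathcal C_{J'}\omega$ with $J'$ outside $\gamma$, and $\Delta\varphi_2=-4\pi^2\omega$ on $J$, then
$Z(\varphi_1,\varphi_2)=\det(I+L[\omega])$.
\end{lemma}

\begin{proof}
For $h$ in the range of $P$ we have $Q\varphi_2h=\mathcal C_J(h\Delta\varphi_2)$. Thus $-P\varphi_1Q\varphi_2P$ factors
through the restriction to $J$, which is trace class by the argument for \eqref{far}. Exchanging the two factors
preserves the determinant and the trace. It produces the kernel
\[
\frac{\Delta\varphi_2(\mu)}{(2\pi i)^2}\oint_\gamma\frac{\varphi_1(z)\,\dd z}{(z-\la)(z-\mu)}
\]
on $J$, which is the kernel in \eqref{ZJ}. The last assertion follows from \eqref{schur}.
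\end{proof}

\begin{lemma}\label{key}
Let $\nu$ be holomorphic near $J$ and put $\alpha(\la)=\exp\int_J\frac{\nu(\mu)\dd\mu}{\la-\mu}$. Let $\theta$ be
holomorphic and non-zero on and inside $\gamma$, and put $\sigma=\alpha\theta$. Then, for every $\psi$ holomorphic near $\gamma$,
\[
Z(\sigma-\psi,\,1/\sigma)=\exp\Big\{\int_J\nu\,\dd\log\theta\Big\}\;Z(\psi/\alpha^2,\,\alpha/\theta).
\]
\end{lemma}

\begin{proof}
Since $P\alpha^{\pm1}Q=0$ and $Q\theta^{\pm1}P=0$, we have $T(\sigma^{\pm1})=T(\alpha)^{\pm1}T(\theta)^{\pm1}$. Therefore
\[
I-P(\sigma-\psi)Q\sigma^{-1}P=T(\sigma)T(\sigma^{-1})+P\psi Q\sigma^{-1}P=T(\sigma)\,W\,T(\sigma^{-1}),
\]
where $W=I+\theta^{-1}P\alpha^{-1}\psi\,Q\alpha^{-1}P\alpha P$. Now
$Q\alpha^{-1}P\alpha P=-Q\alpha^{-1}Q\alpha P=-\alpha^{-1}Q\alpha P$. Hence
$\theta W\theta^{-1}=I-P\psi\alpha^{-2}Q\alpha\theta^{-1}P$, and $\det W=Z(\psi/\alpha^2,\alpha/\theta)$.

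The product $T(\sigma)T(\sigma^{-1})$ is the multiplicative commutator of $T(\alpha)=\ee^{T(\log\alpha)}$ and
$T(\theta)=\ee^{T(\log\theta)}$. By \eqref{HH}, its determinant is the exponential of the trace of
\[
[T(\log\alpha),T(\log\theta)]=P(\log\theta)Q(\log\alpha)P .
\]
As $\Delta\log\alpha=-2\pi i\nu$, this trace is $\int_J\nu\,\dd\log\theta$ by \eqref{ZJ}.
\end{proof}

\section{The local model}\label{S4}

In our application the particle and hole curves touch at $\pm q$. This section studies the operator that
describes such a contact. For $\beta\in\mathbb S$ and $t\in\R$ put
\[
s_\beta=\frac{\sin\pi\beta}\pi,\qquad k_\beta(t)=|t|^{\beta\operatorname{sgn}t},\qquad
m_\beta(t)=\ee^{-|t|/2}\big(\mathbf 1_{t>0}+s_\beta\mathbf 1_{t<0}\big).
\]
Let $X_\beta$ be the operator on $L^2(\R)$ with kernel $\mathbf 1_{tt'<0}\,k_\beta(t)k_\beta(t')/(t-t')$, and define
\[
L_\beta=m_\beta X_\beta m_\beta .
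\]
After reflecting the negative half-line, the two non-zero blocks of $X_\beta$ are $A_\beta$ and $-A_{-\beta}$,
where $A_\beta$ has the kernel $(t/s)^\beta/(t+s)$ on $L^2(\R_+)$. The Mellin transform diagonalizes $A_\beta$, which multiplies
$t^{-1/2+i\zeta}$, $\zeta\in\R$, by $\pi/\cos\pi(\beta-i\zeta)$. So $L_\beta$ is bounded and holomorphic in $\beta\in\mathbb S$. For
imaginary $\beta$ we get $\|L_\beta\|\le|\sin\pi\beta|$.

\subsection{A trace norm bound}

\begin{lemma}\label{trace}
Let $w(t)=\min(|t|,|t|^{-1})^{1/4}$. Then $wX_\beta$ and $X_\beta w$ are trace class. Consequently, for bounded $m$ and locally
uniformly in $\beta\in\mathbb S$,
\begin{equation}\label{mult}
\|mX_\beta m-L_\beta\|_1\le C\,(1+\|m\|_\infty)\,\|(m-m_\beta)/w\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
For $1\le t\le2$ expand $\frac1{t+s}=\sum_{n\ge0}(\frac32-t)^n(s+\frac32)^{-n-1}$. This writes
$\mathbf 1_{[1,2]}A_\beta$ as a sum of rank one operators with geometrically decreasing norms, so it is trace class.
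As $A_\beta$ commutes with dilations, all the operators $\mathbf 1_{[2^j,2^{j+1}]}A_\beta$, $j\in\mathbb Z$, have the same
trace norm. Summing over $j$ shows that $wX_\beta$ is trace class, and so is its transpose. Finally
$mX_\beta m-L_\beta=(m-m_\beta)X_\beta m+m_\beta X_\beta(m-m_\beta)$.
\end{proof}

\subsection{The resolvent}

\begin{lemma}\label{res}
For $\beta\in\mathbb S$ the operator $I+L_\beta$ is invertible. If $a^p$ and $a^h$ are the restrictions of
$k_\beta m_\beta$ to $t>0$ and to $t<0$, then
\begin{equation}\label{elements}
\langle a^p,(I+L_\beta)^{-1}a^p\rangle=\Gamma(1+\beta)^2,\qquad
\langle a^h,(I+L_\beta)^{-1}a^h\rangle=\Gamma(\beta)^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\tilde A_\beta=\ee^{-t/2}A_\beta\ee^{-t/2}$. We must invert the Schur complement
$I+s_\beta^2\tilde A_\beta\tilde A_{-\beta}$. Let $S_\beta$ be the compression to $L^2(\R_+)$ of the operator
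\begin{equation}\label{hilb}
h(y)\mapsto\cos(\pi\beta)\,h(y)-s_\beta\;\mathrm{p.v.}\!\int\frac{h(y')\,\dd y'}{y'-y}.
\end{equation}
It multiplies $y^{-1/2-i\zeta}$ by $\cos\pi(\beta-i\zeta)/\cosh\pi\zeta$, so it is invertible. The Laplace transform
$\mathscr L$ sends $t^{-1/2+i\zeta}$ to $\Gamma(\frac12+i\zeta)\,y^{-1/2-i\zeta}$. Comparing multipliers gives
$A_\beta=\mathscr LS_\beta^{-1}\mathscr L$.

Let $Y=\mathscr L\ee^{-t}\mathscr L$, whose kernel is $1/(y+y'+1)$. A cyclic permutation of factors shows that
$I+s_\beta^2\tilde A_\beta\tilde A_{-\beta}$ is invertible if $S_\beta+s_\beta^2YS_{-\beta}^{-1}Y$ is. The latter is a Schur complement of
\[
\begin{pmatrix}S_\beta&s_\beta Y\\-s_\beta Y&S_{-\beta}\end{pmatrix}.
\]
This matrix is the compression of \eqref{hilb} to $(0,\infty)\cup(-\infty,-1)$, the second half-line being
parametrized by $-1-y$. The unitary map $h(y)\mapsto h\big(\frac y{y+1}\big)/(y+1)$ commutes with \eqref{hilb} and maps
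$L^2(\R_+)$ onto $L^2(\R\setminus[-1,0])$. So the matrix is unitarily equivalent to $S_\beta$, and is invertible.

By analyticity it suffices to prove the first formula in \eqref{elements} for $-\frac12<\beta<0$. Put
$h_1=\ee^{-t/2}\Psi(-\beta,1;t)$ and $h_2=\ee^{-t/2}\Psi(1+\beta,1;t)$. Apply \eqref{tric} with $c=1+\beta$, and then with
$c=-\beta$ after writing $\frac s{t+s}=1-\frac t{t+s}$. This gives
\[
\tilde A_{-\beta}h_1=\Gamma(1+\beta)^2h_2,\qquad \tilde A_\beta h_2=\Gamma(-\beta)^2(a^p-h_1).
\]
Hence $(I+s_\beta^2\tilde A_\beta\tilde A_{-\beta})h_1=a^p$, and $\langle a^p,h_1\rangle=\Gamma(1+\beta)^2$ by \eqref{tric}.
Exchanging the half-lines changes $\beta$ to $-\beta$, so the second quantity is $s_\beta^2\Gamma(1-\beta)^2=\Gamma(\beta)^{-2}$.
\end{proof}

\subsection{The constant term}

The operator $L_\beta$ is not trace class for $\beta\ne0$. We regularize it by opening a gap $-\eps<t<0$ between
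the holes and the particles. Put
\[
r_{\beta,\eps}(t)=(1+\eps/t)^{\beta\operatorname{sgn}t}\ \text{ outside the gap},\qquad r_{\beta,\eps}(t)=0\ \text{ in the gap}.
\]

\begin{prop}\label{split}
Let $\beta_1,\dots,\beta_l$ be imaginary with $|\sin\pi\beta_j|<1$. On the direct sum of $l$ copies of $L^2(\R)$ and one further
$L^2$ space put $L_0=\bigoplus L_{\beta_j}\oplus0$ and $r^0_\eps=\bigoplus r_{\beta_j,\eps}\oplus1$. Let $\chi_\eps$ be the
indicator of the complement of the gaps. Suppose that $K=L-L_0$ is trace class, and that $r_\eps$ is a function
vanishing in the gaps with $\|r_\eps-r_\eps^0\|_\infty=O(\eps^{1/2})$. Then
\[
\lim_{\eps\to0}\eps^{\sum\beta_j^2}\det(I+\chi_\eps Lr_\eps)
=\det\big(I+(I+L_0)^{-1}K\big)\prod_jG(1+\beta_j)G(1-\beta_j).
\]
\end{prop}

\begin{proof}
On $t<0$ we have $|\chi_\eps m_\beta|\le C\eps^{-1/4}w$. Hence $\|\chi_\eps L_0\chi_\eps\|_1=O(\eps^{-1/4})$ by Lemma
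\ref{trace}. The functions $\chi_\eps,r_\eps,r^0_\eps$ are uniformly bounded and tend to $1$ pointwise. Thus, in trace norm,
\[
\chi_\eps Lr_\eps-\chi_\eps L_0r^0_\eps=\chi_\eps Kr_\eps+\chi_\eps L_0\chi_\eps(r_\eps-r_\eps^0)\longrightarrow K .
\]
Since $\|\chi_\eps L_0r_\eps^0\|\le\|L_0\|<1$, the inverse of $I+\chi_\eps L_0r_\eps^0$ tends strongly to $(I+L_0)^{-1}$. Writing
$M_\beta(\eps)=\det(I+\chi_\eps L_\beta r_{\beta,\eps})$, we obtain
\begin{equation}\label{ratio}
\det(I+\chi_\eps Lr_\eps)\Big/\prod_jM_{\beta_j}(\eps)\longrightarrow\det\big(I+(I+L_0)^{-1}K\big).
\end{equation}
It remains to show that $\eps^{\beta^2}M_\beta(\eps)\to G(1+\beta)G(1-\beta)$. For this we apply \eqref{ratio} to a
determinant that is known exactly.

Fix $n\ge2$, put $c=1-\eps/n$, and take the symbol $\phi=(1-z)^{-\beta}(1-c/z)^\beta$ on a circle in $c<|z|<1$. By \eqref{BO},
\[
D_n(\phi)=(\eps/n)^{\beta^2}Z(\varphi,1/\varphi),\qquad\varphi=z^{-n}(1-z)^\beta(1-c/z)^\beta .
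\]
The jump of $\varphi$ across $(1,\infty)$ and that of $1/\varphi$ across $(0,c)$ are
\[
-2\pi is_\beta\,z^{-n-\beta}(z-1)^\beta(z-c)^\beta\qquad\text{and}\qquad
-2\pi is_\beta\,z^{n+\beta}(1-z)^{-\beta}(c-z)^{-\beta}.
\]
Apply Lemma \ref{collapse} and substitute $z=1+t/n$. By \eqref{schur}, constant factors may be moved from one weight to the other.
We find that $Z(\varphi,1/\varphi)=\det(I+\chi_\eps L^{(n)}r_{\beta,\eps})$, where $L^{(n)}=m^{(n)}X_\beta m^{(n)}$ and
\[
m^{(n)}(t)=(1+t/n)^{-(n+\beta)/2}\,\mathbf 1_{t>0}+s_\beta(1+t/n)^{(n+\beta)/2}\,\mathbf 1_{-n<t<0}.
\]
We have $|m^{(n)}-m_\beta|\le C\min(|t|,|t|^{-1})$ uniformly in $n$, and $m^{(n)}\to m_\beta$ locally uniformly. By
\eqref{mult}, the number $d_n=\det\big(I+(I+L_\beta)^{-1}(L^{(n)}-L_\beta)\big)$ tends to $1$.

Now let $\eps\to0$ at a fixed large $n$. The Laurent coefficients of $\phi$ tend to the Fourier coefficients of $(-z)^{-\beta}$ on the unit circle.
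So \eqref{ratio} shows that $\eps^{\beta^2}M_\beta(\eps)$ converges to $n^{\beta^2}D_n((-z)^{-\beta})/d_n$. This limit cannot depend on $n$.
Letting $n\to\infty$ and using \eqref{FH} finishes the proof.
\end{proof}

\section{The exact factorization}\label{S5}

\subsection{Deformation of the contour}

Since $\Im u(s+iy)=yu'(s)+O(y^3)$, a small deformation of a compact part of $\mathscr C_E$ gives a simple curve $\Sigma$ of the following kind.
It meets $\R$ only at $v_+,v_-,v_0$. Its arc $\Sigma_h$ from $-q$ to $q$ lies in $|\Re\la|\le q$, and the rest $\Sigma_p$ lies in
$|\Re\la|\ge q$. Apart from the three real points, $\Im u<0$ on $\Sigma_h$ and $\Im u>0$ on $\Sigma_p$. We choose $\Sigma$ so that it contains the straight segments
\[
\Sigma_\pm:\ \la=\pm(q+t/z_\pm),\ \ |t|\le\delta x,\qquad\quad
\Sigma_0:\ \la=\la_0+t/z_0,\ \ |t|\le\delta\sqrt x,
\]
where $z_0=\ee^{i\eta\pi/4}\sqrt{x|u''(\la_0)|}$. The small number $\delta$ and the curve $\Sigma$ depend on neither $x$ nor $\nu$.

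On $\Sigma_\pm$, the half $t>0$ belongs to $\Sigma_p$ and the half $t<0$ to $\Sigma_h$. The segment $\Sigma_0$ belongs to $\Sigma_p$ if $\eta=1$
and to $\Sigma_h$ if $\eta=-1$. The oriented line element on $\Sigma_c$, $c\in\{+,-,0\}$, is $\dd t/z_c$. The remainder of $\Sigma$ is called
$\Sigma_*$ and is parametrized by arclength.

Put
\[
\alpha(\la)=\exp\int_{\Sigma_h}\frac{\nu(\mu)\,\dd\mu}{\la-\mu},\qquad
\hat\alpha(\la)=\kappa(\la)\Big(\frac{q+\la}{q-\la}\Big)^{\nu(\la)}.
\]
Then $\alpha=\kappa\,\big(\frac{\la+q}{\la-q}\big)^\nu$ on $\Sigma_p$, and the boundary values on $\Sigma_h$ are
$\alpha_\pm=\hat\alpha\,\ee^{\mp i\pi\nu}$. Let $L=L[\omega]$ be the Cauchy operator of the pair $(\Sigma_p,\Sigma_h)$ with the weight
\begin{equation}\label{omega}
\omega=\Big(\frac1{e\,\alpha}\Big)^2\ \text{ on }\Sigma_p,\qquad
\omega=\Big(e\,\hat\alpha\,\frac{\sin\pi\nu}\pi\Big)^2\ \text{ on }\Sigma_h .
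\end{equation}
The amplitude $a$ in \eqref{L} is formed with the square roots displayed here. Extend it by zero to all real $t$ on each of the three segments.
Then $L$ acts on the space $L^2(\R)\oplus L^2(\R)\oplus L^2(\R)\oplus L^2(\Sigma_*)$, which does not depend on $x$. We label the summands by $+,-,0,*$ and define
\begin{equation}\label{RK}
L_0=L_{\beta_+}\oplus L_{\beta_-}\oplus0\oplus0,\qquad R=(I+L_0)^{-1},\qquad K=L-L_0 .
\end{equation}
The operator $R$ exists by Lemma \ref{res}, and it depends only on $\beta_\pm$.

\subsection{The blocks of $K$}

Call a function of $x$ with values in a normed space \emph{regular} if it has an asymptotic expansion
$\sum_jx^{-j}c_j(\log x)$ over $j=0,\frac12,1,\dots$, where $c_j$ is a polynomial of degree at most $j$. Products of regular functions are regular.

\begin{lemma}\label{blocks}
The operator $K$ is trace class for every $x>0$. As $x\to+\infty$, the following hold in trace norm.
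\begin{itemize}
\item[(i)] The blocks with an index $*$ are $O(x^{-\infty})$, and $K_{00}=0$.
\item[(ii)] The blocks $K_{++}$ and $K_{--}$ are regular, and their expansions start at $j=1$.
\item[(iii)] Let $c\ne d$ belong to $\{+,-,0\}$. The part of $K_{cd}$ with $\la(t)\in\Sigma_p$ and $\la(t')\in\Sigma_h$ is
$x^{-1}(\xi_c/\xi_d)^{1/2}$ times a regular function, whose term $j=0$ has rank at most one. The other non-zero parts of these blocks are minus the transposes of such parts.
\end{itemize}
Half-integers $j$ occur only in blocks with an index $0$. Changing the sign of $\sqrt x$ in the regular expansions has the same effect as the reflection $t\mapsto-t$ on $\Sigma_0$.
\end{lemma}

\begin{proof}
On $\Sigma_\pm$ put $\tau=t/x$. There $ixu(\la)=ixu(v_\pm)-t+t\,O(\tau)$. Both $\alpha$ (for $t>0$) and $\hat\alpha$ (for $t<0$) equal
$\kappa(\la)\big((2qz_\pm+t)/|t|\big)^{\pm\nu(\la)}$. Define $y_\pm=f(v_\pm)\kappa(v_\pm)^{-2}(2qz_\pm)^{-2\beta_\pm}$, which is a constant multiple of $\xi_\pm$. Then
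\begin{equation}\label{amp}
a=z_\pm^{-1/2}y_\pm^{1/2}\,k_{\beta_\pm}m_\pm\quad(t>0),\qquad
a=\pm z_\pm^{-1/2}y_\pm^{-1/2}\,k_{\beta_\pm}m_\pm\quad(t<0),
\end{equation}
where
\[
m_\pm(t)=\mathbf 1_{|\tau|\le\delta}\;\Phi_0(\tau)\exp\Big\{-\frac{|t|}2+t\,\tau\Phi_1(\tau)+\tau\Phi_2(\tau)\log\frac x{|t|}\Big\}.
\]
The $\Phi_i$ are holomorphic. They depend on the endpoint and on the sign of $t$, but not on $x$. The value $\Phi_0(0)$ is $1$ for $t>0$ and $s_{\beta_\pm}$ for $t<0$.
On $\Sigma_0$ put $\tau=t/\sqrt x$. In the same way,
\begin{equation}\label{amp0}
a=z_0^{-1/2}\ee^{i\eta xu(\la_0)/2}\,m_0,\qquad
m_0(t)=\mathbf 1_{|\tau|\le\delta}\;\Phi_3(\tau)\exp\Big\{-\frac{t^2}4+t^2\tau\Phi_4(\tau)\Big\}.
\end{equation}
Up to constants, the prefactor on $\Sigma_c$ is therefore $x^{-1/2}\xi_c^{1/2}$ for particles and $x^{-1/2}\xi_c^{-1/2}$ for holes.

The functions $\Phi_1,\Phi_4$ depend only on $u$. Choose $\delta$ so that $|\tau\Phi_1|$ and $|\tau\Phi_4|$ are at most $1/8$, and note that $\tau\log(x/|t|)=-\tau\log|\tau|$ is bounded.
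Expand in the powers of $\tau$, keeping $t$ and $\log(x/|t|)$ fixed. The Taylor remainders of order $k$ in $m_\pm$ and in $m_0$ are at most
\[
C\Big(\frac{\log x}x\Big)^k|t|^k\big(1+|t|+|\log|t||\big)^k\ee^{-3|t|/8}\qquad\text{and}\qquad Cx^{-k/2}(1+|t|)^{3k}\ee^{-t^2/8}.
\]
The cut-off $|\tau|\le\delta$ causes only exponentially small errors. Hence $(m_\pm-m_{\beta_\pm})/w$ is regular in $L^\infty$, starting at $j=1$, and $k_{\beta_\pm}m_\pm$ and $m_0$ are regular in $L^2$. These norms are finite for every $x>0$.

By \eqref{amp}, $L_{\pm\pm}=m_\pm X_{\beta_\pm}m_\pm$, so \eqref{mult} gives (ii). The norm of $a$ on $\Sigma_*$ is exponentially small, so \eqref{far} gives (i). For (iii), expand
$1/(\la(t)-\la(t'))$ in powers of $\tau$ and $\tau'$. The series converges absolutely for $|\tau|,|\tau'|\le\delta$ if $\delta$ is small. After removal of the prefactors, each term is a regular operator of rank at most one, and the terms of total degree at least $2k$ add up to $O(x^{-k})$.
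The last assertions hold because $\sqrt x$ enters the regular factors only through $\tau=t/\sqrt x$ on $\Sigma_0$, and their remaining dependence on this $t$ is even.
\end{proof}

\subsection{Proof of the factorization}

\begin{prop}\label{exact}
With $R$ and $K$ as in \eqref{RK}, $\det(I+V)=D_0\det(I+RK)$ for every $x>0$.
\end{prop}

\begin{proof}
The parameter $x$ is fixed throughout. Choose a bounded simply connected domain $N\supset[-q,q]\cup\Sigma_h$, with piecewise smooth boundary and $\overline N\subset U$, which $\Sigma$ cuts into two pieces.

\medskip\noindent$\bullet$ \textbf{Reduction to small imaginary exponents.}
Let $\nu_1$ be $\nu$ minus its affine interpolant at $\pm q$, and consider the family
\[
\zeta_0\,\nu_1(\la)+\zeta_+\frac{q+\la}{2q}+\zeta_-\frac{q-\la}{2q},\qquad(\zeta_0,\zeta_+,\zeta_-)\in\mathbb C\times\mathbb S^2 ,
\]
which contains $\nu$. Both sides of the identity are holomorphic in these parameters. Indeed $V$, $D_0$ and $R$ are holomorphic, while $K$ is weakly holomorphic and, by \eqref{far} and \eqref{mult}, locally bounded in trace norm.
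It therefore suffices to treat $\zeta_0$ near $0$ and imaginary $\zeta_\pm$ near $i/10$.

So assume that $\beta_\pm$ are imaginary and that $|\nu-i/10|<1/20$ on $\overline N$. Then $\alpha^{\pm1}$ are bounded, $\sin\pi\nu\ne0$ on $\overline N$, and $|\sin\pi\beta_\pm|<1$.

\medskip\noindent$\bullet$ \textbf{The symbol.}
Define $\sigma=f\,\ee^{\mp i\pi\nu}/(-2i\sin\pi\nu)$ on the $\pm$ side of $\Sigma$ in $N$. Then
\[
\Delta\sigma=f,\qquad\Delta(1/\sigma)=4\sin^2(\pi\nu)/f .
\]
Hence $F=\sigma-\mathcal C_\Sigma f$ is holomorphic in $N$, and it does not change when $\Sigma$ is deformed back to $\mathscr C_E$. Averaging the two boundary values on $\mathscr C_E$ and comparing with \eqref{E} gives $F=E/e$.
Deforming $[-q,q]$ to $\Sigma_h$ in each term of the Fredholm series, we get
\begin{equation}\label{start}
\det(I+V)={\det}_{\Sigma_h}\Big(I+\frac{F(\la)-F(\mu)}{2\pi i(\la-\mu)}\,\Delta(1/\sigma)(\mu)\Big).
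\end{equation}
The function $\theta=\sigma/\alpha$ has no jump across $\Sigma_h$, where it equals $f/(-2i\hat\alpha\sin\pi\nu)$. It is holomorphic and non-zero in $N\setminus\overline{\Sigma_p}$.
This is the situation of Lemma \ref{key}, except that there is no room for $\gamma$ between $\Sigma_h$ and $\Sigma_p$.

\medskip\noindent$\bullet$ \textbf{Opening the gaps.}
Let $J_\eps$ be $\Sigma_h$ with the parts $-\eps<t\le0$ of $\Sigma_\pm$ removed. Let $\ell_\eps$ be the affine map which sends the ends of $J_\eps$ to the corresponding points $\pm q$. Put
\[
\nu_\eps=\nu\circ\ell_\eps,\qquad\alpha_\eps(\la)=\exp\int_{J_\eps}\frac{\nu_\eps(\mu)\,\dd\mu}{\la-\mu},\qquad\sigma_\eps=\alpha_\eps\theta .
\]
A change of variables shows that $\alpha_\eps$ is $\alpha\circ\ell_\eps$ with its cut moved slightly, onto $J_\eps$. Let $f_\eps=\Delta\sigma_\eps$ on $J_\eps$ and $f_\eps=f\alpha_\eps/\alpha$ on $\Sigma_p$. Thus $f_\eps$ is the jump of $\sigma_\eps$ everywhere in $N$.
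Put $\psi_\eps=\mathcal C_{J_\eps\cup\Sigma_p}f_\eps$. By Cauchy's formula,
\[
F_\eps:=\sigma_\eps-\psi_\eps=\mathcal C_{\partial N}\,\sigma_\eps-\mathcal C_{\Sigma_p\setminus N}\,f_\eps\qquad\text{in }N,
\]
and the same formula at $\eps=0$ gives $F$. Since $\alpha_\eps\to\alpha$ uniformly outside $N$, the holomorphic functions $F_\eps$ tend to $F$ locally uniformly in $N$.
Also, $\Delta(1/\sigma_\eps)$ is uniformly bounded on $J_\eps$ and tends pointwise to $\Delta(1/\sigma)$.

Take $\gamma$ around $J_\eps$ in $N\setminus\overline{\Sigma_p}$. By \eqref{ZJ}, \eqref{start} and dominated convergence in the Fredholm series, $Z(F_\eps,1/\sigma_\eps)\to\det(I+V)$. Lemma \ref{key} now gives
\begin{equation}\label{limit}
\det(I+V)=\lim_{\eps\to0}\ \exp\Big\{\int_{J_\eps}\nu_\eps\,\dd\log\theta\Big\}\;Z(\psi_\eps/\alpha_\eps^2,\ \alpha_\eps/\theta).
\end{equation}

\medskip\noindent$\bullet$ \textbf{The determinant in \eqref{limit}.}
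The jump of $\psi_\eps/\alpha_\eps^2$ across $\Sigma_p$ is $\omega r_\eps$, and that of $\alpha_\eps/\theta$ across $J_\eps$ is $-4\pi^2\omega r_\eps$, where
\[
r_\eps=\frac{\alpha}{\alpha\circ\ell_\eps}\ \text{ on }\Sigma_p,\qquad
r_\eps=\frac{(\hat\alpha\sin\pi\nu)\circ\ell_\eps}{\hat\alpha\sin\pi\nu}\ \text{ on }J_\eps .
\]
Set $r_\eps=0$ in the gaps, and $r_\eps=r^0_\eps$ where $a$ was extended by zero. The function $\psi_\eps/\alpha_\eps^2-\mathcal C_{\Sigma_p}(\omega r_\eps)$ is holomorphic outside $\gamma$ and vanishes at infinity, so $P$ annihilates it.
By Lemma \ref{collapse}, the factor $Z$ in \eqref{limit} equals $\det(I+L[\omega r_\eps])=\det(I+\chi_\eps Lr_\eps)$.

In the coordinate $t$ on $\Sigma_\pm$, the map $\ell_\eps$ is $t\mapsto(1+O(\eps))(t+\eps)$. Moreover $\alpha=t^{-\beta_\pm}\ee^{H(t)}$ near the half $t>0$, and $\hat\alpha=(-t)^{-\beta_\pm}\ee^{H(t)}$ near the half $t<0$.
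Here $H$ is a holomorphic function plus a holomorphic multiple of $t\log t$, respectively $t\log(-t)$. So $H$ is H\"older continuous of order $1/2$ in a sector around each half.
It follows that $r_\eps=r_{\beta_\pm,\eps}\,(1+O(\eps^{1/2}))$ uniformly on $\Sigma_\pm$. On the rest of $\Sigma$, $r_\eps=1+O(\eps)$. Proposition \ref{split} applies, and
\begin{equation}\label{one}
\eps^{\beta_+^2+\beta_-^2}\,Z(\psi_\eps/\alpha_\eps^2,\ \alpha_\eps/\theta)\longrightarrow\det(I+RK)\prod_\pm G(1+\beta_\pm)G(1-\beta_\pm).
\end{equation}

\medskip\noindent$\bullet$ \textbf{The exponential in \eqref{limit}.}
Replacing $\nu_\eps$ by $\nu$ changes the exponent by $O(\eps|\log\eps|)$. We have
\[
\dd\log\theta=(ixu'+g')\,\dd\la-\dd\log\sin\pi\nu-\dd\log\hat\alpha .
\]
The first term gives the exponential in $D_0$. By \eqref{kink}, the second gives in the limit the factor
\[
\exp\Big\{-\sum_\pm\int_0^{\beta_\pm}\pi y\cot\pi y\,\dd y\Big\}=\prod_\pm\frac{G(1+\beta_\pm)}{(2\pi)^{\beta_\pm}G(1-\beta_\pm)} .
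\]
For the third, integrate by parts and move the remaining integral to the real segment:
\[
-\int_{J_\eps}\nu\,\dd\log\hat\alpha=\int_{-q}^q\nu'\log\hat\alpha\,\dd\la
-\sum_\pm\Big(\beta_\pm\log\kappa(v_\pm)+\beta_\pm^2\log\frac{2qz_\pm}\eps\Big)+o(1).
\]
On $(-q,q)$ we have $\log\hat\alpha(\la)=\mathrm{p.v.}\int_{-q}^q\frac{\nu(\mu)\dd\mu}{\la-\mu}$. After symmetrization, the integral on the right is therefore the first term of \eqref{C1}. Altogether,
\begin{equation}\label{two}
\eps^{-\beta_+^2-\beta_-^2}\exp\Big\{\int_{J_\eps}\nu_\eps\,\dd\log\theta\Big\}\longrightarrow D_0\Big/\prod_\pm G(1+\beta_\pm)G(1-\beta_\pm).
\end{equation}
Multiplying \eqref{one} and \eqref{two} proves the proposition.
\end{proof}

\section{Leading asymptotics of the determinant}\label{S6}

We now prove Theorem \ref{T1}. By Lemma \ref{blocks},
\begin{equation}\label{small}
\|K\|_1=O\big(x^{-1}\log x+x^{2\rho-1}+x^{\rho-3/4}\big)=O\big(x^{-\frac34(1-2\rho)}\big).
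\end{equation}
We use that the Fredholm determinant is Lipschitz on sets bounded in trace norm.

\medskip\noindent$\bullet$ \textbf{Reduction to finite rank.}
Let $K'$ consist of the terms $j=0$ in Lemma \ref{blocks}(iii). We claim that
\begin{equation}\label{finite}
\det(I+RK)=\det(I+RK')+O(\log x/x).
\end{equation}
The blocks with an index $*$ may be dropped. Denote by $\partial$ the sum of the two endpoint spaces. Since $K_{00}=0$ and $R_{00}=I$, the remaining determinant is
$\det\big(I+R_{\partial\partial}(K_{\partial\partial}-K_{\partial0}K_{0\partial})\big)$, and likewise for $K'$.
Now $K_{\partial\partial}-K'_{\partial\partial}=O(\log x/x)$. The blocks $K_{\partial0}$ and $K_{0\partial}$ are $O(x^{\rho-3/4})$, and they differ from those of $K'$ by $O(x^{\rho-5/4})$.
Their product thus changes by $O(x^{2\rho-2})=O(1/x)$. This proves \eqref{finite}.

\medskip\noindent$\bullet$ \textbf{The finite determinant.}
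Consider five pieces: the two halves of $\Sigma_+$, the two halves of $\Sigma_-$, and $\Sigma_0$. Let $a_i$ be the leading term of $a$ on the piece $i$. It is obtained from \eqref{amp} and \eqref{amp0} by replacing $m_\pm$ with $m_{\beta_\pm}$, and $m_0$ with $\Phi_3(0)\ee^{-t^2/4}$.
The kernel of $K'$ is $\sum_{i,j}\mathsf N_{ij}\,a_i(t)a_j(t')$. Here $\mathsf N_{ij}=1/(v_c-v_d)$ if $i$ and $j$ lie at distinct points $v_c$ and $v_d$ and one is a particle piece and the other a hole piece. Otherwise $\mathsf N_{ij}=0$.
So $\det(I+RK')=\det(I+\mathsf N\mathsf M)$, where $\mathsf M_{ij}=\langle a_i,Ra_j\rangle$.

By \eqref{elements}, the diagonal entries of $\mathsf M$ at the endpoints are
\[
\mathsf p_\pm=\frac{y_\pm\,\Gamma(1+\beta_\pm)^2}{z_\pm}\quad\text{(particles)},\qquad
\mathsf h_\pm=\frac1{y_\pm z_\pm\Gamma(\beta_\pm)^2}\quad\text{(holes)}.
\]
The entry at the saddle point is $\sqrt{2\pi}\,\omega(\la_0)/z_0$. We call it $\mathsf p_0$ if $\eta=1$ and $\mathsf h_0$ if $\eta=-1$, and set the other of these two symbols to zero. All these numbers tend to $0$.
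An off-diagonal entry of $\mathsf M$ vanishes unless both pieces lie at the same endpoint. In that case $y_\pm$ cancels and the entry is $O(1/x)$. So we may drop the off-diagonal entries and expand in principal minors of $\mathsf N$.

Such a minor vanishes unless it has as many particle pieces as hole pieces. A minor of size four contains both pieces at some endpoint, and $\mathsf p_\pm\mathsf h_\pm=O(x^{-2})$. Hence
\begin{equation}\label{ph}
\frac{\det(I+V)}{D_0}=1+\sum_{c\ne d}\frac{\mathsf p_c\,\mathsf h_d}{(v_c-v_d)^2}+O\Big(\frac{\log x}x\Big).
\end{equation}

\medskip\noindent$\bullet$ \textbf{Identification of the terms.}
The reflection formula for $\Gamma$ gives $\mathcal S_\pm=\mp2\pi i/\big(y_\pm\Gamma(\beta_\pm)\Gamma(1+\beta_\pm)\big)$. Therefore
\[
\mathsf p_\pm=\frac{2\pi\beta_\pm}{xu'(v_\pm)\,\mathcal S_\pm},\qquad
\mathsf h_\pm=-\frac{\beta_\pm\,\mathcal S_\pm}{2\pi xu'(v_\pm)} .
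\]
By \eqref{omega}, $\mathcal S_0=\ee^{i\pi/4}/\omega(\la_0)$ if $\eta=1$, and $\mathcal S_0=-4\pi^2\ee^{i\pi/4}\omega(\la_0)$ if $\eta=-1$.
In both cases the terms of \eqref{ph} with an index $0$ add up to $b_1x^{-3/2}$.

The shift $\nu\to\nu\pm1$ leaves $\kappa$ unchanged, and an integration by parts gives
\[
C_1[\nu\pm1]-C_1[\nu]=\pm\int_{-q}^q\nu'(\la)\log\frac{q+\la}{q-\la}\,\dd\la\mp\big(\log\kappa(q)-\log\kappa(-q)\big)
=\mp2\big(\log\kappa(q)-\log\kappa(-q)\big).
\]
Together with $G(1+z)=\Gamma(z)G(z)$, formula \eqref{B} then yields
\[
\frac{f(\pm q)}{f(\mp q)}\,\frac{B_x[\nu\pm1]}{B_x[\nu]}=\frac{\mathsf p_\pm\mathsf h_\mp}{(2q)^2}.
\]
These are the two remaining terms of \eqref{ph}. \qed

\section{The Natte series}\label{S7}

We finally prove Theorem \ref{T2}. Put $\mathcal H_n=\tr\Lambda^n(RK)$ and $\mathfrak m(x)=\|RK\|_1$. Then
$\det(I+RK)=1+\sum_{n\ge1}\mathcal H_n$ and $|\mathcal H_n|\le\mathfrak m(x)^n/n!$, as for any trace class operator. The first assertion thus follows from Proposition \ref{exact} and \eqref{small}.

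By Newton's formulae, $\mathcal H_n$ is a linear combination of products of traces of powers of $RK$, with $n$ factors $K$ in each product. Split every $K$ into the parts listed in Lemma \ref{blocks}.
The terms containing an index $*$ are $O(x^{-\infty})$. Any other term has $k$ factors of type (iii) and $n-k$ factors of type (ii), for some $k$. As $R$ does not depend on $x$, this term equals
$\xi_+^{n_+}\xi_-^{n_-}\xi_0^{n_0}$ times a function with an asymptotic expansion
\begin{equation}\label{term}
x^{-k}\sum_{j\ge n-k}x^{-j}c_j(\log x),\qquad\deg c_j\le j .
\end{equation}
Only integers $j$ occur, because the reflection of $\Sigma_0$ commutes with $R$ and so preserves the traces.

Each factor of type (iii) supplies one $(\xi_c/\xi_d)^{1/2}$. Hence
\[
n_++n_-+n_0=0,\qquad|n_+|+|n_-|+|n_0|\le k .
\]
Since $R$ is block diagonal, a trace enters each of the three spaces as often as it leaves it. So the $n_c$ are integers. The segment $\Sigma_0$ carries only particles if $\eta=1$ and only holes if $\eta=-1$. So $n_0=\eta b$ with $b\ge0$.

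Let $p$ be the point of $\{0,\dots,b\}$ nearest to $-\eta n_+$, and put $m=n_++\eta p$. Then $\xi_+^{n_+}\xi_-^{n_-}\xi_0^{n_0}$ is the monomial labelled $(m,b,p)$ in \eqref{Hn}.
Moreover $|n_+|+|n_-|$ is the sum of the distances from $-\eta n_+$ to $0$ and to $b$, which is $b+2|m|$. Therefore
\[
2(b+|m|)\le k\le n .
\]
This is the range of summation in \eqref{Hn}. The coefficient of $x^{-n-r}$ in \eqref{term} has degree at most $n+r-k\le n+r-2(|m|+b)$. Collecting the finitely many terms with the same $(m,b,p)$ completes the proof. \qed

\section{Conclusion}

The determinant of the time-dependent generalized sine kernel is its leading asymptotics times a perturbation determinant of a scalar Cauchy operator. Once this identity is known, the asymptotic analysis reduces to Taylor expansion of explicit weights.
The condition $|\Re\nu(\pm q)|<1/2$ enters as the range in which the endpoint operator $L_\beta$ is shown to be bounded. As in \cite{K}, larger values of $|\Re\nu(\pm q)|$ and the transition $\la_0\to\pm q$ are not covered. We have not considered the Fredholm minor discussed at the end of \cite[section 7]{K}.

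\appendix
\section{Some classical formulae}

\paragraph{The Helton--Howe--Pincus formula \cite{HH}.}
If $A$ and $B$ are bounded operators and $[A,B]$ is trace class, then
\begin{equation}\label{HH}
\det\big(\ee^A\ee^B\ee^{-A}\ee^{-B}\big)=\ee^{\tr[A,B]} .
\end{equation}

\paragraph{The Geronimo--Case--Borodin--Okounkov identity \cite{GC,BO,BW1}.}
Suppose that $\log\phi_{\rm in}=\sum_{k\ge1}c_kz^k$ and $\log\phi_{\rm out}=\sum_{k\ge1}c_{-k}z^{-k}$ converge near a circle $\gamma$ centered at $0$.
Let $D_n(\phi)$ be the $n\times n$ Toeplitz determinant formed from the Laurent coefficients of $\phi=\phi_{\rm in}\phi_{\rm out}$. In the notation of section \ref{S3},
\begin{equation}\label{BO}
D_n(\phi)=\exp\Big\{\sum_{k\ge1}kc_kc_{-k}\Big\}\,Z(\varphi,1/\varphi),\qquad\varphi=z^{-n}\phi_{\rm out}/\phi_{\rm in}.
\end{equation}

\paragraph{A Cauchy determinant (see also \cite{BoW}).}
The Fourier coefficients of $(-z)^{-\beta}$ are $s_\beta/(\beta+k)$. Cauchy's determinant formula and the product formula for the sine give
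$D_n((-z)^{-\beta})=\prod_{l\ge1}(1-\beta^2/l^2)^{\min(l,n)}$. The Weierstrass product for $G$ reads
$G(1+\beta)G(1-\beta)=\ee^{-(1+\gamma_E)\beta^2}\prod_{l\ge1}(1-\beta^2/l^2)^l\ee^{\beta^2/l}$, where $\gamma_E$ is Euler's constant. Comparing the two products, we get
\begin{equation}\label{FH}
\lim_{n\to\infty}n^{\beta^2}D_n\big((-z)^{-\beta}\big)=G(1+\beta)G(1-\beta).
\end{equation}

\paragraph{Special functions.}
Kinkelin's reflection formula states that, for $\beta\in\mathbb S$,
\begin{equation}\label{kink}
G(1-\beta)=(2\pi)^{-\beta}\,G(1+\beta)\exp\int_0^\beta\pi y\cot\pi y\,\dd y .
\end{equation}
Tricomi's function $\Psi(c,1;t)$ is $O(|\log t|)$ as $t\to0$ and is asymptotic to $t^{-c}$ as $t\to+\infty$. For $c,t>0$,
\begin{equation}\label{tric}
\int_0^\infty\frac{s^{c-1}\ee^{-s}\Psi(1-c,1;s)}{t+s}\,\dd s=\Gamma(c)^2\,t^{c-1}\Psi(c,1;t),\qquad
\int_0^\infty s^{c-1}\ee^{-s}\Psi(1-c,1;s)\,\dd s=\Gamma(c)^2 .
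\end{equation}
The first formula is in \cite[\S13.4(i)]{DLMF}; both of its sides have the Mellin transform $\Gamma(1-\zeta)\Gamma(c+\zeta-1)^2$. The second follows from it as $t\to\infty$.

\begin{thebibliography}{99}\small
\bibitem{BW1} E.~L.~Basor and H.~Widom, \emph{On a Toeplitz determinant identity of Borodin and Okounkov}, Integral Equations Operator Theory \textbf{37} (2000), 397--401.
\bibitem{BW2} E.~L.~Basor and H.~Widom, \emph{Wiener--Hopf determinants with Fisher--Hartwig symbols}, arXiv:math/0205198.
\bibitem{B} A.~Borodin, \emph{Point processes and the infinite symmetric group. Part IV: Matrix Whittaker kernel}, arXiv:math/9810013.
\bibitem{BO} A.~Borodin and A.~Okounkov, \emph{A Fredholm determinant formula for Toeplitz determinants}, Integral Equations Operator Theory \textbf{37} (2000), 386--396.
\bibitem{BoW} A.~B\"ottcher and H.~Widom, \emph{Two elementary derivations of the pure Fisher--Hartwig determinant}, arXiv:math/0312198.
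\bibitem{CZ} V.~V.~Cheianov and M.~B.~Zvonarev, \emph{Zero temperature correlation functions for the impenetrable fermion gas}, J. Phys. A \textbf{37} (2004), 2261--2297.
\bibitem{CG} D.~Chernowitz and O.~Gamayun, \emph{On the dynamics of free-fermionic tau-functions at finite temperature}, arXiv:2110.08194.
\bibitem{DZ} P.~Deift and X.~Zhou, \emph{A steepest descent method for oscillatory Riemann--Hilbert problems}, Ann. of Math. \textbf{137} (1993), 295--368.
\bibitem{Gam} O.~Gamayun, \emph{Finite temperature Fredholm determinants for dynamical correlation functions}, arXiv:2610.18750.
\bibitem{GZ} O.~Gamayun and Yu.~Zhuravlev, \emph{On finite-temperature Fredholm determinants}, arXiv:2411.16401.
\bibitem{GC} J.~S.~Geronimo and K.~M.~Case, \emph{Scattering theory and polynomials orthogonal on the unit circle}, J. Math. Phys. \textbf{20} (1979), 299--310.
\bibitem{GKM} F.~G\"ohmann, K.~K.~Kozlowski and M.~D.~Minin, \emph{Asymptotic analysis of a Fredholm determinant occurring in the description of the dynamical correlation functions of the Lieb--Liniger Bose gas}, arXiv:2608.16727.
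\bibitem{HH} J.~W.~Helton and R.~E.~Howe, \emph{Integral operators: commutators, traces, index and homology}, Lecture Notes in Math. \textbf{345} (1973), 141--209.
\bibitem{IIKS} A.~R.~Its, A.~G.~Izergin, V.~E.~Korepin and N.~A.~Slavnov, \emph{Differential equations for quantum correlation functions}, Int. J. Mod. Phys. B \textbf{4} (1990), 1003--1037.
\bibitem{KKMST} N.~Kitanine, K.~K.~Kozlowski, J.~M.~Maillet, N.~A.~Slavnov and V.~Terras, \emph{Riemann--Hilbert approach to a generalised sine kernel and applications}, Comm. Math. Phys. \textbf{291} (2009), 691--761.
\bibitem{KKMST2} N.~Kitanine, K.~K.~Kozlowski, J.~M.~Maillet, N.~A.~Slavnov and V.~Terras, \emph{Form factor approach to dynamical correlation functions in critical models}, arXiv:1206.2630.
\bibitem{KP} W.~Koppelman and J.~D.~Pincus, \emph{Spectral representations for finite Hilbert transformations}, Math. Z. \textbf{71} (1959), 399--407.
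\bibitem{K} K.~K.~Kozlowski, \emph{Riemann--Hilbert approach to the time-dependent generalized sine kernel}, arXiv:1011.5897.
\bibitem{LNR} O.~Lisovyy, H.~Nagoya and J.~Roussillon, \emph{Irregular conformal blocks and connection formulae for Painlev\'e V functions}, arXiv:1806.08344.
\bibitem{LZWQ} W.~Liu, Y.~Zhang, Z.~Wang and Z.~Qiao, \emph{Exact asymptotics of a generalised sine kernel with a saddle point: applications to the impenetrable electron and Bose gases}, arXiv:2612.26354.
\bibitem{MXZ} Z.-X.~Meng, S.-X.~Xu and Y.-Q.~Zhao, \emph{Space-time asymptotics of a time-dependent sine-kernel determinant and Painlev\'e IV transitions}, arXiv:2612.19601.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, chapter 13.
\bibitem{O} G.~Olshanski, \emph{Point processes and the infinite symmetric group. Part V: Analysis of the matrix Whittaker kernel}, arXiv:math/9810014.
\bibitem{W} H.~Widom, \emph{Asymptotic behavior of block Toeplitz matrices and determinants II}, Adv. Math. \textbf{21} (1976), 1--29.
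\end{thebibliography}

\end{document}
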